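\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\mul}{\mathrm{mul}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Sinks and the asymptotic homology of pure graph braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formulas of Hainaut, Knudsen, and Wawrykow for the asymptotic Betti numbers and multiplicities of the ordered configuration spaces of a graph. The proof turns all but a few essential vertices into sinks, and it yields sharper error terms.
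\end{abstract}

\maketitle

\section{Introduction}

The homology of the configuration spaces of a graph is computed by an explicit chain complex \cite{Sw,CL}, yet the Betti numbers are known in few cases. Their behavior for a large number of particles has proved more accessible. For unordered particles, the leading term was found by An, Drummond-Cole, and Knudsen \cite{ADK22}.\footnote{The degree of growth had been found in \cite{Ra18} for trees and in \cite{ADK20} in general.} For ordered particles, it was found by Hainaut, Knudsen, and Wawrykow \cite{HKW}, by an induction on Tor groups over twisted algebras. This paper gives a short proof of their theorems.

We use their notation. Fix a field $\F$, let $F_k(\Gamma)$ be the space of $k$ distinct labeled particles in the graph $\Gamma$, and put $\cH_i(\Gamma)_k=H_i(F_k(\Gamma);\F)$. For a partition $\lambda$ and large $k$, put $\lambda[k]=(k-|\lambda|,\lambda_1,\lambda_2,\ldots)$. In characteristic zero, $\mul_\lambda\,\cH_i(\Gamma)$ is the multiplicity of the Specht module $V_{\lambda[k]}$ in $\cH_i(\Gamma)_k$, as a function of $k$.

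A vertex $w$ is \emph{essential} if its valence $d(w)$ is at least $3$. Given a set $S$ of essential vertices, $\Gamma_S$ is the graph obtained by \emph{exploding} them, that is, by giving each half-edge at a vertex of $S$ a univalent endpoint of its own. It has $\Delta^S_\Gamma$ components, of which $\cE^S_\Gamma$ contain an essential vertex and $\Lambda^S_\Gamma$ do not. The maxima over $|S|=i$ are written $\Delta^i_\Gamma$ and $\Lambda^i_\Gamma$. Finally, we abbreviate
\[c_S=\prod_{w\in S}(d(w)-2).\]

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a connected graph not homeomorphic to the circle. If $\Lambda^i_\Gamma>0$, then
\[\dim\cH_i(\Gamma)=\sum_{|S|=i}c_S\dim\cH_0(\Gamma_S)+O\bigl(k^{\Lambda^i_\Gamma-2}k!\bigr).\]
In characteristic zero, if $\Delta^i_\Gamma>1$, then for every partition $\lambda$,
\[\mul_\lambda\,\cH_i(\Gamma)=\sum_{|S|=i}c_S\,\mul_\lambda\,\cH_0(\Gamma_S)+O\bigl(k^{|\lambda|+\Delta^i_\Gamma-2}\bigr).\]
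\end{theorem}

The right-hand sides can be evaluated by counting. For Betti numbers, the outcome is the following.

\begin{theorem}\label{thm:betti}
If $\Gamma$ is as above and $\Lambda^i_\Gamma>0$, then
\[\dim\cH_i(\Gamma)=\Biggl[\sum_S e^{\cE^S_\Gamma}c_S\Biggr]\frac{k^{\Lambda^i_\Gamma-1}k!}{(\Lambda^i_\Gamma-1)!}+O\bigl(k^{\Lambda^i_\Gamma-2}k!\bigr),\]
the sum being over those $S$ with $|S|=i$ and $\Lambda^S_\Gamma=\Lambda^i_\Gamma$.
\end{theorem}

For multiplicities, a single formula covers every partition.

\begin{theorem}\label{thm:mult}
If $\Gamma$ is as above and $\Delta^i_\Gamma>1$, then in characteristic zero, for every partition $\lambda$,
\[\mul_\lambda\,\cH_i(\Gamma)=\Biggl[\sum_S\binom{|\lambda|+\Lambda^S_\Gamma-1}{|\lambda|}c_S\Biggr]\frac{\dim V_\lambda\cdot k^{|\lambda|+\Delta^i_\Gamma-1}}{(|\lambda|+\Delta^i_\Gamma-1)!}+O\bigl(k^{|\lambda|+\Delta^i_\Gamma-2}\bigr),\]
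the sum being over those $S$ with $|S|=i$ and $\Delta^S_\Gamma=\Delta^i_\Gamma$.
\end{theorem}

\begin{remark}
These are Theorems 1.1--1.3 of \cite{HKW}, with each error term $o(f)$ improved to $O(f/k)$. When $\Lambda^S_\Gamma=0$, the binomial coefficient in Theorem \ref{thm:mult} is $1$ for $\lambda=\varnothing$ and $0$ otherwise, so the formula includes all of the cases listed in \cite[Thm.~1.3]{HKW}.
\end{remark}

\subsection{Outline of argument}
A \emph{sink} is a vertex at which particles may collide, and so lose their order. Write $\Gamma^S$ for $\Gamma$ with every essential vertex outside $S$ made into a sink. The proof has three steps, in which $\simeq$ means isomorphism up to terms of slower growth.
\begin{enumerate}
\item The \emph{total} homology of $\Gamma^S$ obeys the same growth bound as $\cH_0(\Gamma_S)$. This is a count of basis elements for Betti numbers, and a Hilbert function estimate for multiplicities.
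\item We have $\cH_i(\Gamma)\simeq\bigoplus_{|S|=i}\cH_i(\Gamma^S)$. The reason is that a star and a sink have the same $H_0$, so the difference between them costs one homological degree at each vertex.
\item Exploding a vertex $w\in S$ of $\Gamma^S$ lowers the degree by one and contributes the factor $d(w)-2$, by a single long exact sequence.
\end{enumerate}
The main effort in \cite{HKW} goes into estimating Tor groups of products of first homology groups of stars, by nested inductions over a family of modules indexed by four sets of vertices. Here the corresponding terms are only compared with the homology of the graphs $\Gamma^S$, which is bounded directly. As a result, we need no Tor over twisted algebras, no such family of modules, no calculus of convolutions, and no hook length formula.

Section \ref{sec:graphs} sets up the chain complexes, and Section \ref{sec:asymptotics} does the counting. Section \ref{sec:toward} deduces the theorems from one reduction, which is proved in Section \ref{sec:proof} by the three steps above. The outside inputs are the \'Swi\k{a}tkowski complex, the connectivity of configuration spaces, Pieri's rule, and basic facts about Koszul complexes over polynomial rings. No result of \cite{HKW} or \cite{ADK22} is assumed.

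\subsection{Relation to earlier work}
Sinks were introduced by Chettih and L\"utgehetmann \cite{CL}. They were studied further in \cite{Ra19}, and were applied to topological complexity in \cite{Kn}. The filtration in our second step is a chain-level relative of the vertex explosion spectral sequence of \cite{HKW}, and the idea that products of $i$ star classes dominate in degree $i$ is due to \cite{ADK22,HKW}. Lemma \ref{lem:graph} and the choice of two half-edges in the third step come from \cite[Lem.~3.5 and \S6.2]{HKW}; compare the well-separating sets of \cite{ADK20}. Smoothing and exploding vertices at the chain level are familiar from the unordered setting \cite{ADK19}, and detecting multiplicities by coinvariants is a standard device of representation stability \cite{CEF}.

\subsection{Conventions}
Graphs are finite one-dimensional CW complexes without isolated vertices. A hypothesis on $\Lambda^i_\Gamma$ or $\Delta^i_\Gamma$ includes the assumption that $\Gamma$ has at least $i$ essential vertices.

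A \emph{symmetric sequence} $\cX$ consists of a finite-dimensional $\Sigma_k$-representation $\cX_k$ for each weight $k\geq0$. The tensor product
\[(\cX\otimes\cY)_k=\bigoplus_{a+b=k}\mathrm{Ind}_{\Sigma_a\times\Sigma_b}^{\Sigma_k}\cX_a\boxtimes\cY_b\]
is exact and obeys the K\"unneth formula. The \emph{shift} is $\cX(1)_k=\mathrm{Ind}_{\Sigma_{k-1}}^{\Sigma_k}\cX_{k-1}$, which sets one particle aside, and $\cX(a)$ is its $a$-fold iterate.

The letter $\nu$ stands for either $\Lambda$ or $\Delta$. Whenever $\nu=\Delta$, the field has characteristic zero.

\section{Configuration spaces of graphs}\label{sec:graphs}

This section collects what we need about graphs and their chain complexes.

\subsection{Connectivity invariants}
We identify the components of $\Gamma_S$ with those of $\Gamma\setminus S$.

\begin{lemma}\label{lem:graph}
Let $\Gamma$ be connected. Suppose that $\Lambda^i_\Gamma>0$ if $\nu=\Lambda$, and that $\Delta^i_\Gamma>1$ if $\nu=\Delta$.
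\begin{enumerate}
\item If $|S|<i$, then $\nu^S_\Gamma<\nu^i_\Gamma$.
\item If $|S|=i$ and $\nu^S_\Gamma=\nu^i_\Gamma$, then each $w\in S$ has half-edges $h$ and $h'$ in distinct components of $\Gamma\setminus S$. If $\nu=\Lambda$, they can be chosen so that the component of $h$ contains no essential vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $S=\varnothing$ this is the hypothesis, since $\Lambda^\varnothing_\Gamma=0$ and $\Delta^\varnothing_\Gamma=1$. Otherwise, some essential vertex $v\notin S$ is joined to $S$ by an open arc containing no essential vertex. Deleting $v$ splits this arc off from the rest of the component of $v$, so it increases both $\Lambda$ and $\Delta$. Repeat until $S$ has $i$ elements.

(2) Restoring $w$ merges the components adjacent to $w$ into one component with an essential vertex, and by (1) this decreases $\nu$. If $\nu=\Delta$, there are therefore at least two adjacent components. If $\nu=\Lambda$, some adjacent component has no essential vertex. It is an interval, so it contains at most two of the $d(w)\geq3$ half-edges at $w$.
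\end{proof}

\subsection{The \'Swi\k{a}tkowski complex with sinks}
A \emph{graph with sinks} is a graph $G$ with a set of vertices called \emph{sinks}, such that no edge has both ends at sinks. The other vertices are \emph{ordinary}. Deleting the ordinary vertices cuts $G$ into \emph{bins} of two kinds: open edges with ordinary endpoints, called \emph{lanes}, and open stars of sinks, called \emph{pools}.

\begin{construction}
A \emph{state} of weight $k$ assigns each of the particles $1,\ldots,k$ to a bin or to an ordinary vertex, with at most one particle at each vertex. It also records the order of the particles along each lane. The particles in a pool are not ordered.

For an ordinary vertex $v$, let $\delta_v$ be the span of the formal differences $h-h'$ of half-edges at $v$, placed in degree $1$. It has dimension $d(v)-1$. Put
\[C(G)_k=\bigoplus_{\text{states of weight }k}\ \ \bigotimes_{v\text{ occupied}}\delta_v.\]
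A half-edge $h$ at an occupied vertex determines an operation $p_h$, which pushes the particle into the bin containing $h$. If the bin is a lane, the particle enters at the end given by $h$. The differential is the sum over occupied vertices, with Koszul signs, of the maps that replace a factor $h-h'$ by the operation $p_h-p_{h'}$. Pushes at distinct vertices commute, so $C(G)$ is a complex of symmetric sequences. We write $\cH_q(G)$ for its homology.
\end{construction}

The notation agrees with that of the introduction by the following standard theorem.

\begin{theorem}[{\cite{Sw}; \cite[Prop.~2.3]{CL} in the ordered case}]\label{thm:sw}
If $\Gamma$ has no sinks, then $H_q(C(\Gamma)_k)\cong H_q(F_k(\Gamma);\F)$ as $\Sigma_k$-representations.
\end{theorem}

In detail, the references retract $F_k(\Gamma)$ equivariantly onto a cube complex. Its cells are the states with no particle at a univalent vertex, where each particle at a vertex is either at rest (degree $0$) or moving along a chosen half-edge (degree $1$). An occupied vertex $v$ thus contributes the two-term complex $\F^{d(v)}\to\F$, whose homology is $\delta_v$. Filtering by the number of occupied vertices shows that $C(\Gamma)_k$ is a quasi-isomorphic subcomplex of the cellular chains, as in \cite[Prop.~4.9]{ADK19}.

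We also use the classical fact that $F_k(\Gamma)$ is connected if $\Gamma$ is connected and has an essential vertex \cite{Ab}, since three branches suffice to reorder the particles.

\begin{lemma}\label{lem:smooth}
Let $b$ be an ordinary bivalent vertex whose half-edges $h$ and $h'$ lie in distinct bins, with $h$ in a lane $e$. Erasing $b$, so that its two edges become one, does not change $\cH_*(G)$.
\end{lemma}

\begin{proof}
The complex $C(G)$ is the cone of $p_h-p_{h'}\colon C(G_b)(1)\to C(G_b)$, where $G_b$ is $G$ exploded at $b$. The map $p_h$ is injective and adds a particle to $e$, while $p_{h'}$ does not change $e$. Considering the terms with the most particles in $e$ shows that $p_h-p_{h'}$ is injective. Its cokernel identifies states that differ by sliding particles across $b$, and so is the complex of the graph with $b$ erased.
\end{proof}

\section{Asymptotics of symmetric sequences}\label{sec:asymptotics}

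In this section we introduce two measures of growth, one for each half of Theorem \ref{thm:main}, and apply them to one example.

\subsection{Orders of growth}
Write $\cX^{[r]}_k$ for the coinvariants of $\cX_k$ under the subgroup $\Sigma_{k-r}$ fixing $1,\ldots,r$. This is a representation of $\Sigma_r$. We call the first $r$ particles \emph{marked}; passing to coinvariants makes the others indistinguishable.

\begin{definition}
A symmetric sequence $\cX$ has \emph{$\Lambda$-order at most $N$} if $\dim\cX_k=O(k^{N-1}k!)$. In characteristic zero, it has \emph{$\Delta$-order at most $N$} if $\dim\cX^{[r]}_k=O(k^{r+N-1})$ for every $r\geq0$.
\end{definition}

Both conditions pass to subobjects, quotients, and extensions, since coinvariants are exact in characteristic zero. They also pass to shifts, since
\[\dim\cX(1)_k=k\dim\cX_{k-1},\qquad \dim\cX(1)^{[r]}_k=\dim\cX^{[r]}_{k-1}+r\dim\cX^{[r-1]}_{k-1}.\]

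\begin{lemma}\label{lem:pieri}
If $\cX$ has $\Delta$-order at most $N$ and $|\lambda|=r$, then $\mul_\lambda\,\cX$ is $O(k^{r+N-1})$, and it differs from the multiplicity of $V_\lambda$ in $\cX^{[r]}_k$ by $O(k^{r+N-2})$.
\end{lemma}

\begin{proof}
By Frobenius reciprocity and Pieri's rule \cite{FH}, for large $k$ the multiplicity of $V_\lambda$ in $\cX^{[r]}_k$ is $\sum_\mu\mul_\mu\,\cX$, where $\lambda_1\geq\mu_1\geq\lambda_2\geq\mu_2\geq\cdots$. One term is $\mu=\lambda$, which gives the first claim. The others have $|\mu|<r$, so the first claim gives the second.
\end{proof}

\subsection{Pools and lanes}
Let $\cM_{m,n}$ be the symmetric sequence with basis the ways of distributing particles among $m$ pools and $n$ lanes, with an order on each lane. The leading terms below do not depend on the shift $a$.

\begin{lemma}\label{lem:count}
Let $\cM=\cM_{m,n}(a)$, where $m+n\geq1$ and $a\geq0$. Then $\cM$ has $\Lambda$-order at most $n$, and for $n\geq 1$,
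\[\dim\cM_k=\frac{e^m}{(n-1)!}k^{n-1}k!+O(k^{n-2}k!).\]
In characteristic zero, $\cM$ has $\Delta$-order at most $m+n$, and for $|\lambda|=r$,
\[\mul_\lambda\,\cM=\binom{r+n-1}{r}\frac{\dim V_\lambda}{(r+m+n-1)!}k^{r+m+n-1}+O(k^{r+m+n-2}).\]
\end{lemma}

\begin{proof}
We have $\sum_k\dim\cM_k\,t^k/k!=t^ae^{mt}(1-t)^{-n}$. This is the sum of an entire function, whose coefficients decay faster than any power of $k$, and a polynomial in $(1-t)^{-1}$ with leading term $e^m(1-t)^{-n}$. The claims about dimension follow.

A basis element of $\cM^{[r]}_k$ is a placement of the marked particles together with a distribution of the unmarked ones. There are finitely many placements. One with $s$ marked particles in lanes cuts the bins into $m+n+s$ pieces, so it admits
\[\frac{k^{m+n+s-1}}{(m+n+s-1)!}+O(k^{m+n+s-2})\]
distributions. This bounds the $\Delta$-order, and shows that the placements with $s<r$ contribute $O(k^{r+m+n-2})$. The placements with $s=r$ form $\binom{r+n-1}{r}$ free $\Sigma_r$-orbits, so they contribute copies of the regular representation, each of which contains $V_\lambda$ exactly $\dim V_\lambda$ times. Now apply Lemma \ref{lem:pieri}.
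\end{proof}

\section{Toward the main results}\label{sec:toward}

We now state the reduction to degree zero and deduce the theorems from it. For the rest of the paper, $\Gamma$ is connected and not a circle, $W$ is its set of essential vertices, and $\nu$ and $i$ satisfy the hypothesis of Lemma \ref{lem:graph}. Each component of $\Gamma_S$ is an interval or contains an essential vertex, so the connectivity of configuration spaces gives
\begin{equation}\label{eq:H0}
\cH_0(\Gamma_S)\cong\cM_{\cE^S_\Gamma,\Lambda^S_\Gamma}.
\end{equation}

Call a symmetric sequence \emph{negligible} if it has $\nu$-order at most $\nu^i_\Gamma-1$. Write $\cX\simeq\cY$ if $\cX$ and $\cY$ are joined by a finite zigzag of maps with negligible kernels and cokernels. This relation is preserved by finite direct sums and by shifts.

\begin{theorem}\label{thm:reduction}
We have $\displaystyle\cH_i(\Gamma)\simeq\bigoplus_{|S|=i}\cH_0(\Gamma_S)(i)^{\oplus c_S}$.
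\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:main}, \ref{thm:betti}, and \ref{thm:mult}]
A negligible sequence contributes only to the stated error terms, by definition if $\nu=\Lambda$ and by Lemma \ref{lem:pieri} if $\nu=\Delta$. By \eqref{eq:H0} and Lemma \ref{lem:count}, the summands with $\nu^S_\Gamma<\nu^i_\Gamma$ are negligible, with or without the shift, and removing the shift from the other summands changes only the error term. This proves Theorem \ref{thm:main}. Substituting the formulas of Lemma \ref{lem:count} gives the other two theorems.
\end{proof}

\section{Comparison with sinks}\label{sec:proof}

It remains to prove Theorem \ref{thm:reduction}, which is the combination of Propositions \ref{prop:split} and \ref{prop:explode} below. Both rest on one estimate.

\subsection{Main estimate}
For a graph with sinks $G$, let $G^\circ$ be the complement of its ordinary essential vertices. Let $\Delta(G)$ be the number of components of $G^\circ$, and let $\Lambda(G)$ be the number that contain no sink.

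\begin{proposition}\label{prop:bound}
The total homology $\cH_*(G)$ has $\nu$-order at most $\nu(G)$.
\end{proposition}

\begin{proof}
Suppose that $\nu=\Lambda$. Erase bivalent vertices for as long as Lemma \ref{lem:smooth} permits. This does not change $\Lambda(G)$, and afterwards each lane is, up to endpoints, an entire component of $G^\circ$. There are then $n=\Lambda(G)$ lanes and some number $m$ of pools. Ignoring the differential, $C(G)$ is a finite sum of shifts of $\cM_{m,n}$, so Lemma \ref{lem:count} applies.

Suppose that $\nu=\Delta$, and fix $r$. We must bound the homology of $C(G)^{[r]}$. Call an occupied vertex \emph{frozen} if it is essential or its particle is marked, and filter by the number of frozen vertices. It suffices to bound the homology of the associated graded complex, whose differential only pushes unmarked particles off bivalent vertices. This complex splits into finitely many summands, indexed by the placement of the marked particles, the set of frozen vertices, and a basis vector of $\delta_v$ for each frozen $v$.

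Fix a summand. Let $G^*$ be obtained from $G^\circ$ by deleting a point for each marked particle in a lane or at a bivalent vertex. Each deletion adds at most one component, so $G^*$ has at most $\Delta(G)+r$ components. Let $R$ be the polynomial ring with one variable for each pool and one for each of the segments into which the marked particles cut the lanes. Its monomials record the distribution of the unmarked particles among the bins. Up to a shift in degree and weight, the summand is the Koszul complex over $R$ on the forms $x-x'$, one for each ordinary bivalent vertex in $G^*$, where $x$ and $x'$ are the variables on its two sides.

The homology of this Koszul complex is a finitely generated graded module over the quotient of $R$ by these forms. That quotient is a polynomial ring with one variable for each component of $G^*$. Hence the homology has dimension $O(k^{\Delta(G)+r-1})$ in weight $k$.
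\end{proof}

Subdivide $\Gamma$ so that no edge has both ends in $W$. For $S\subseteq W$, let $\Gamma^S$ be the graph $\Gamma$ with set of sinks $W\setminus S$. Then $\Gamma^W=\Gamma$ and $\nu(\Gamma^S)=\nu^S_\Gamma$. In particular, Proposition \ref{prop:bound} and Lemma \ref{lem:graph}(1) show that
\begin{equation}\label{eq:small}
\cH_*(\Gamma^S)\text{ is negligible whenever }|S|<i.
\end{equation}

\subsection{Reduction to $i$ essential vertices}

\begin{proposition}\label{prop:split}
We have $\cH_i(\Gamma)\simeq\bigoplus_{|S|=i}\cH_i(\Gamma^S)$.
\end{proposition}

\begin{proof}
For $w\in W$, let $K_w$ be the complex of the star graph with $d(w)$ legs and no sinks, and let $P_w=\cM_{1,0}$ be a single pool, in degree $0$. For $T\subseteq W$, sorting the particles by location gives
\[C(\Gamma^T)=\bigotimes_{w\in T}K_w\otimes\bigotimes_{w\in W\setminus T}P_w\otimes Q,\]
where $Q$ accounts for the bivalent vertices and for the edges not incident to $W$. The differential is the sum of the differentials of the $K_w$ and of the terms that empty bivalent vertices. The latter act on $K_w$ only by adding a particle at the outer end of a leg, and on $P_w$ by adding a particle to the pool.

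Let $K_w\to P_w$ vanish in degree $1$ and send a state of degree $0$ to its set of particles. This is a surjective chain map, and it commutes with adding particles. It is an isomorphism on $H_0$, because the configuration spaces of the star are connected. Its kernel $L_w$ is therefore closed under adding particles and has $H_0(L_w)=0$.

Let $Y_S\subseteq C(\Gamma^S)$ be the subcomplex obtained by replacing $K_w$ with $L_w$ for every $w\in S$. Let $F^j\subseteq C(\Gamma^T)$ be the sum of the subcomplexes obtained by making this replacement at $j$ of the vertices of $T$. This is a finite decreasing filtration with $F^0=C(\Gamma^T)$, and since $K_w/L_w=P_w$, we have
\[F^j/F^{j+1}\cong\bigoplus_{S\subseteq T,\ |S|=j}Y_S.\]
We need two facts about these pieces.
\begin{enumerate}
\item[(a)] \emph{$H_q(Y_S)=0$ for $q<|S|$.} Filter $Y_S$ by the number of occupied bivalent vertices. The associated graded is a tensor product of nonnegatively graded complexes, $|S|$ of which have vanishing $H_0$. Apply the K\"unneth formula.
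\item[(b)] \emph{$H_*(Y_S)$ is negligible for $|S|<i$.} Take $T=S$. The complex $C(\Gamma^S)$ has negligible homology by \eqref{eq:small}. Its quotient by $Y_S$ is filtered by the $Y_{S'}$ with $S'\subsetneq S$, and so has negligible homology by induction on $|S|$. Apply the long exact sequence.
\end{enumerate}

Now let $T$ be arbitrary. By (b), the quotient $C(\Gamma^T)/F^i$ has negligible homology. By (a), the complex $F^{i+1}$ has no homology in degrees at most $i$. Hence
\[\cH_i(\Gamma^T)\simeq H_i(F^i)\cong H_i(F^i/F^{i+1})\cong\bigoplus_{S\subseteq T,\ |S|=i}H_i(Y_S).\]
For $|T|=i$, this says that $\cH_i(\Gamma^T)\simeq H_i(Y_T)$. Substituting into the case $T=W$ completes the proof.
\end{proof}

\subsection{Reduction to degree zero}

\begin{proposition}\label{prop:explode}
If $|S|=i$, then $\cH_i(\Gamma^S)\simeq\cH_0(\Gamma_S)(i)^{\oplus c_S}$.
\end{proposition}

\begin{proof}
If $\nu^S_\Gamma<\nu^i_\Gamma$, then both sides are negligible, by Proposition \ref{prop:bound} and Lemma \ref{lem:count}. Assume therefore that $\nu^S_\Gamma=\nu^i_\Gamma$.

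Let $G$ be obtained from $\Gamma^S$ by exploding some of the vertices of $S$, and let $w\in S$ be one that remains. Up to endpoints, $G^\circ$ is $\Gamma\setminus S$. Choose half-edges $h$ and $h'$ at $w$ as in Lemma \ref{lem:graph}(2). Form $G'$ from $G$ by detaching all other half-edges from $w$, giving each a new univalent endpoint.

Then $C(G')$ is the subcomplex of $C(G)$ obtained by replacing $\delta_w$ with the line spanned by $h-h'$. The quotient consists of $d(w)-2$ copies of $C(G_w)(1)$, raised one degree. We obtain an exact sequence
\[\cH_q(G')\to\cH_q(G)\to\cH_{q-1}(G_w)(1)^{\oplus(d(w)-2)}\to\cH_{q-1}(G').\]
In $G'$ the vertex $w$ is bivalent. It joins two distinct components of $G^\circ$, one of which has no sink if $\nu=\Lambda$. Thus $\nu(G')=\nu^i_\Gamma-1$, and the outer terms are negligible by Proposition \ref{prop:bound}.

Exploding the vertices of $S$ one at a time, we conclude that
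\[\cH_i(\Gamma^S)\simeq\cH_0(\overline G)(i)^{\oplus c_S},\]
where $\overline G$ is $\Gamma_S$ with all of its essential vertices made into sinks. A basis for $\cH_0(\overline G)$ is given by the states of degree $0$, modulo sliding particles across bivalent vertices. On a component with a sink, only the set of particles survives. On an interval, their order survives as well. So $\cH_0(\overline G)\cong\cM_{\cE^S_\Gamma,\Lambda^S_\Gamma}$, which is $\cH_0(\Gamma_S)$ by \eqref{eq:H0}.
\end{proof}

\end{document}
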